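\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}

\let\phi\varphi
\let\subset\subseteq
\newcommand{\emp}{\varnothing}
\newcommand{\fr}{\mathfrak}
\newcommand{\cl}{\mathcal}
\newcommand{\res}{\restriction}
\newcommand{\Ek}{\mathcal E_\kappa}
\newcommand{\BEk}{\mathcal{BE}_\kappa}
\newcommand{\Mk}{\mathcal M_\kappa}
\newcommand{\kacs}{{}^\kappa2}
\newcommand{\kaka}{{}^\kappa\kappa}
\newcommand{\IP}{\mathrm{IP}_\kappa^{\mathrm{lim}}}
\newcommand{\BP}{\mathrm{BP}_\kappa^{\mathrm{lim}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bh}{\mathfrak b_\kappa^h({\in^*})}
\newcommand{\dhh}{\mathfrak d_\kappa^h({\in^*})}
\newcommand{\ev}{\mathfrak e_{2,\kappa}}
\newcommand{\pv}{\mathfrak v_{2,\kappa}}
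\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\nx}{nx}

\title{Separating the Cardinal Characteristics of the Higher Closed Null Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E35, 03E05}
\keywords{closed null ideal, higher Baire space, evasion number, preservation theorem}

\begin{document}

\begin{abstract}
Marton, \v Supina, Repick\'y and van der Vlugt defined two analogues of the closed null ideal on $\kacs$ and proved that $\Ek\subsetneq\BEk\subsetneq\Mk$. We show that, at any strongly inaccessible $\kappa$, the six uniformity and covering numbers of these ideals can be forced to be pairwise distinct, as part of a chain of twelve distinct cardinals. In particular, $\add(\Mk)\le\non(\Ek)$ can fail. We also prove that the evasion number is independent of $\non(\Ek)$, and we compute the four characteristics of $\Ek$ for all other uncountable $\kappa=\kappa^{<\kappa}$.
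\end{abstract}

\maketitle

\section{Introduction}

Most cardinal characteristics of the continuum have counterparts on the higher Cantor space $\kacs$. Their independence is much harder to establish there, since the usual preservation theorems for iterated forcing break down at limit stages of small cofinality, see \cite{BBFM}.

Recently, Marton, \v Supina, Repick\'y and van der Vlugt \cite{MSRV} lifted the $\sigma$-ideal $\cl E$ generated by the closed null sets to this context. Starting from a characterisation due to Bartoszy\'nski and Shelah \cite{BS}, they obtained two ideals and proved that $\Ek\subsetneq\BEk\subsetneq\Mk$. For strongly inaccessible $\kappa$ they showed that both new ideals have additivity $\kappa^+$ and cofinality $2^\kappa$, and that
\[
\bh\le\non(\Ek)\le\non(\BEk)\le\non(\Mk),\quad \cov(\Mk)\le\cov(\BEk)\le\cov(\Ek)\le\dhh.
\]
Their consistency results do not distinguish the three ideals by uniformity or by covering number. They leave open whether the classical inequality $\add(\cl M)\le\non(\cl E)$ generalises \cite[\S\,4.2.1]{MSRV}, and they suggest that the evasion number $\ev$ could be unrelated to $\non(\Ek)$ \cite[\S\,4.2.4]{MSRV}.

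In this article we show that all of the displayed inequalities can be strict at once, with freely chosen regular values. No large cardinal property beyond inaccessibility is needed.

\begin{thm}\label{main}
Let $\kappa$ be strongly inaccessible, let $\kappa<\lambda_0\le\dots\le\lambda_9$ be regular cardinals, and let $\lambda=\lambda^\kappa\ge\lambda_9$. Some strategically ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing notion forces $2^\kappa=\lambda$ and
\begin{align*}
\bh&=\lambda_0,&\dhh&=\lambda_9,\\
\ev&=\lambda_1,&\pv&=\lambda_8,\\
\non(\Ek)&=\lambda_2,&\cov(\Ek)&=\lambda_7,\\
\non(\BEk)&=\lambda_3,&\cov(\BEk)&=\lambda_6,\\
\add(\Mk)=\fr b_\kappa=\non(\Mk)&=\lambda_4,&\cov(\Mk)=\fr d_\kappa=\cof(\Mk)&=\lambda_5.
\end{align*}
\end{thm}

Thus $\add(\Mk)$ need not be a lower bound even for $\non(\BEk)$. A second model reverses the order of $\ev$ and $\non(\Ek)$, which confirms that the two are unrelated.

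\begin{thm}\label{second}
Let $\kappa$ be strongly inaccessible and $\kappa<\mu=\cf(\mu)\le\lambda=\lambda^\kappa$. Some strategically ${<}\kappa$-closed, $\kappa^+$-c.c.\ forcing notion forces $\non(\Ek)=\kappa^+$, $\pv\le\mu\le\ev$ and $\cov(\Ek)=2^\kappa=\lambda$.
\end{thm}

Inaccessibility cannot be dropped from \autoref{main}. The next theorem shows this, and it supplies the values of $\add(\Ek)$ and $\cof(\Ek)$ in the case not treated in \cite[\S\,4.1]{MSRV}.

\begin{thm}\label{third}
Let $\kappa=\kappa^{<\kappa}$ be uncountable and not strongly inaccessible. Then
\[\add(\Ek)=\non(\Ek)=\fr b_\kappa\quad\text{and}\quad\cov(\Ek)=\cof(\Ek)=\fr d_\kappa.\]
If $\kappa$ is a successor, then also $\non(\BEk)=\fr b_\kappa$ and $\cov(\BEk)=\fr d_\kappa$.
\end{thm}

The closest earlier preservation result we know is due to Fischer, Montoya, Schilhan and Soukup \cite{FMSS}: iterating the forcing that diagonalises the club filter adds no pseudo-intersection to $\kappa^+$ previously added $\kappa$-Cohen reals. The separation of $\bh$ from $\add(\Mk)$ goes back to \cite{BBFM}. Iterations with restricted memory appear in \cite{CS,Sh}, and our use of nested products of regular cardinals is modelled on \cite{GKMS}.

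\subsection{Overview}

Suppose that a condition forces a $\kappa$-Cohen real into a small closed set. We will show that the condition stays in the generic filter under so many bounded modifications of this real that the modified reals do not fit into the small set.

Section~\ref{sec:filters} introduces five filters that give a meaning to ``many''. Section~\ref{sec:forcing} defines five forcing notions, each of which is compatible with the filters that precede it, and iterates them. The preservation theorem and \autoref{main} are proved in Section~\ref{sec:consistency}. Sections~\ref{sec:evasion} and~\ref{sec:accessible} contain the proofs of Theorems~\ref{second} and~\ref{third}.

\subsection{Preliminaries}

Except in Section~\ref{sec:accessible}, $\kappa$ is strongly inaccessible. ``Almost all'' means all but boundedly many. For an ordinal $i$, we let $i^+$ be the least \emph{uncountable} cardinal above $i$. We write $\SL$ for the club of uncountable strong limit cardinals below $\kappa$, and $\gamma^*$ for the least element of $\SL$ above $\gamma$. The space $\kacs$ carries the bounded topology, and $\Mk$ is its $\kappa$-meagre ideal. The \emph{tree} of a closed set consists of the proper initial segments of its elements.

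Let $\BP$ consist of the partitions $B=\langle B_\alpha\mid\alpha<\kappa\rangle$ of $\kappa$ into nonempty bounded sets such that, for each cardinal $\nu<\kappa$, almost all $B_\alpha$ have size at least $\nu$. Those made of consecutive intervals form $\IP$. A \emph{slalom on $B$} is a function $\phi$ with $\phi(\alpha)\subset{}^{B_\alpha}2$ and $|\phi(\alpha)|<2^{|B_\alpha|}$. Put
\[[\phi]_\beta=\{x\in\kacs\mid\forall\alpha\ge\beta\ (x\res B_\alpha\in\phi(\alpha))\},\qquad[\phi]_*=\textstyle\bigcup_{\beta<\kappa}[\phi]_\beta.\]
Then $\BEk$ is the ${\le}\kappa$-complete ideal generated by these sets for $B\in\BP$, and $\Ek$ is the one generated for $B\in\IP$.

The bounding and dominating numbers of $(\kaka,\le^*)$ are $\fr b_\kappa$ and $\fr d_\kappa$. We fix $h\colon i\mapsto i^+$. An \emph{$h$-slalom} $\phi\in\prod_{i<\kappa}[\kappa]^{<h(i)}$ \emph{localises} $u\in\kaka$ if $u(i)\in\phi(i)$ for almost all $i$. The least size of a family that no single $h$-slalom localises is $\bh$, and the least number of $h$-slaloms needed to localise all of $\kaka$ is $\dhh$. A \emph{predictor} is a pair of $P\colon{}^{<\kappa}2\to2$ and $D\in[\kappa]^\kappa$. It \emph{predicts} $x\in\kacs$ if $P(x\res\zeta)=x(\zeta)$ for almost all $\zeta\in D$. The two corresponding cardinals are $\ev$ and $\pv$.

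\begin{fct}[\cite{BBFM}]\label{cichon}
We have $\fr b_\kappa\le\non(\Mk)$ and $\cov(\Mk)\le\fr d_\kappa$. Moreover, $\add(\Mk)=\min\{\fr b_\kappa,\cov(\Mk)\}$ and $\cof(\Mk)=\max\{\fr d_\kappa,\non(\Mk)\}$.
\end{fct}

\begin{fct}[Disjoint refinement]\label{refine}
If $\nu$ is infinite and the sets $A_\eta$, $\eta<\nu$, have size at least $\nu$, then there are pairwise disjoint $A'_\eta\subset A_\eta$ with $|A'_\eta|=|A_\eta|$.
\end{fct}

For the latter, at step $\zeta$ one picks an unused point of $A_\eta$ for each $\eta\le\zeta$ with $\zeta<|A_\eta|$.

\section{Filters on bounded modifications}\label{sec:filters}

Let $\Gamma=[\kappa]^{<\kappa}$. For $x\in\kacs$ and $\pi\in\Gamma$, let $x+\pi$ be the result of changing the values of $x$ on $\pi$. In this section we define filters $\cl F_0,\dots,\cl F_4$ on $\Gamma$, one for each line of \autoref{main}.

\subsection{Ladders}

\begin{dfn}
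A \emph{ladder} is a set $E\subset\SL$ that is closed in $\sup E$ and whose order type is an uncountable successor cardinal. For $\gamma\in E$, let $\nx_E(\gamma)$ be the next element of $E$, and call $[\gamma^+,\nx_E(\gamma))$ the \emph{gap} of $E$ at $\gamma$.

For an infinite cardinal $\nu<\kappa$, a \emph{$\nu$-system} is a set of fewer than $\kappa$ ladders, all of order type greater than $\nu$, that has at most $\mu$ members of order type $\mu^+$ for each infinite cardinal $\mu$. A \emph{system} is an $\aleph_0$-system.
\end{dfn}

Note that $\sup E\in\SL$ and $\cf(\sup E)=\ot(E)<\sup E$. A union of at most $\nu$ many $\nu$-systems is a $\nu$-system. So is $\bigcup\{\cl L_\gamma\mid\gamma\in\SL\cap[\nu,b)\}$, if $b<\kappa$ and each $\cl L_\gamma$ is a $\gamma$-system, because only indices $\gamma\le\mu$ contribute ladders of order type $\mu^+$.

\begin{dfn}
Let $\pi\in\Gamma$ and let $E$ be a ladder. We say that
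\begin{itemize}
\item $\pi$ \emph{$1$-respects} $E$ if $\pi\cap\sup E$ is bounded in $\sup E$,
\item $\pi$ \emph{$2$-respects} $E$ if $\pi$ misses the gap at $\gamma$ for all sufficiently large $\gamma\in E$,
\item $\pi$ \emph{$3$-respects} $E$ if $\pi$ misses the gap at $\gamma$ for cofinally many $\gamma\in E$.
\end{itemize}
Every $\pi$ \emph{$4$-respects} $E$. A set $k$-respects a system if it $k$-respects each of its members.
\end{dfn}

Each of these properties implies the next, and each passes to subsets of $\pi$.

\begin{lmm}\label{club}
Let $\cl L$ be a system and $\delta<\kappa$ a limit ordinal. Every club in $\delta$ contains a club $c$ such that each $E\in\cl L$ satisfies one of the following: $c\cap\sup E$ is bounded in $\sup E$, or $\sup E=\delta$ and $c\subset E$.
\end{lmm}
\begin{proof}
Let $\tau=\cf(\delta)$. If $\tau=\omega$, any cofinal subset of order type $\omega$ works. Otherwise let $e\colon\tau\to\delta$ enumerate a club inside the given one. For each infinite cardinal $\mu$ with $\mu^+<\tau$, there are at most $\mu$ limit ordinals $\eta$ for which $e(\eta)$ is the supremum of a ladder in $\cl L$ of order type $\mu^+$. Let $r(\mu)<\tau$ bound them. Such an $\eta$ has cofinality $\mu^+$, so $\mu<\eta\le r(\mu)$. Therefore, if a limit ordinal $\eta$ is closed under $r$, then $e(\eta)$ is not the supremum of any ladder in $\cl L$.

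These points $e(\eta)$ form a club in $\delta$. Intersect it with all ladders in $\cl L$ with supremum $\delta$, of which there are fewer than $\tau$.
\end{proof}

\begin{lmm}\label{full}
Let $\cl L$ be a system and let $B\in\Gamma$ be infinite.
\begin{enumerate}
\item If $B$ is an interval, then some $A\subset B$ with $|A|=|B|$ $2$-respects $\cl L$.
\item In general, some $A\subset B$ with $|A|=|B|$ $3$-respects $\cl L$.
\end{enumerate}
\end{lmm}
\begin{proof}
Let $\chi=|B|$.

(1). Countable sets and subsets of an interval $[\gamma,\gamma^+)$ $1$-respect every ladder. This settles the cases where $\chi=\aleph_0$, where $\chi\le\min B$, and where $\chi>\min B$ is a successor cardinal. In the remaining case, $\chi$ is an uncountable limit cardinal and $[\min B,\chi)\subset B$. Take $c\subset\chi$ as in Lemma~\ref{club}, consisting of infinite cardinals above $\min B$, and let $A=\bigcup_{\gamma\in c}[\gamma,\gamma^+)$. If $c\cap\sup E$ is bounded in $\sup E$, then so is $A\cap\sup E$. If $c\subset E$, then $A$ misses every gap of $E$.

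(2). We use induction on $\chi$, and may assume that $\ot(B)=\chi$. Take $c$ as in Lemma~\ref{club} for $\delta=\sup B$. By recursion on $\eta<\cf(\chi)$, choose $A_\eta\subset B$ bounded in $\delta$, such that two points of $c$ lie above all earlier $A_{\eta'}$ and below $A_\eta$. If $\chi$ is regular, we take singletons. If $\chi$ is singular, we use the induction hypothesis to take sets that $3$-respect $\cl L$ and whose sizes are cofinal in $\chi$. Then $A=\bigcup_\eta A_\eta$ has size $\chi$.

Let $E\in\cl L$. If $c\cap\sup E$ is bounded in $\sup E$, then a final segment of $\sup E$ meets at most one $A_\eta$, so $A$ $3$-respects $E$. Otherwise $c$ is a cofinal subset of $E$, and $A$ misses the gap at the first of the two points chosen for each $\eta$.
\end{proof}

\subsection{The five filters}

\begin{dfn}
Let $U\subset\Gamma$. We put $U\in\cl F_0$ if $\cl P([\gamma,\gamma^+))\subset U$ for club many $\gamma\in\SL$.

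For $1\le k\le4$, call $\theta<\kappa$ a \emph{$\nu$-threshold} for $U$ if for each $b<\kappa$ there is a $\nu$-system $\cl L$ such that every $\pi\subset[\theta,b)$ that $k$-respects $\cl L$ belongs to $U$. We put $U\in\cl F_k$ if $U$ has a $\nu$-threshold for every infinite cardinal $\nu<\kappa$.
\end{dfn}

Every member of $\cl F_k$ has $\emp$ as an element, and $\{\pi\mid\pi\cap\theta=\emp\}\in\cl F_k$ for all $\theta<\kappa$. Each $\cl F_k$ is a ${<}\kappa$-complete filter. To see this for $k\ge1$, increase $\nu$ until it bounds the number of sets to be intersected, then take the supremum of their $\nu$-thresholds and the union of the systems. Note also that thresholds are absolute between transitive models with the same $V_\kappa$.

\begin{lmm}\label{diag}
Let $1\le k\le4$.
\begin{enumerate}
\item If $E_i$ is a ladder of order type $\aleph_{i+1}$ for $i_1\le i<\kappa$, then the set of all $\pi$ that $k$-respect every $E_i$ is in $\cl F_k$.
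\item For $\gamma\in\SL$, let $U_\gamma\in\cl F_k$ have the $\gamma$-threshold $m(\gamma)$. Then $\cl F_k$ contains the set of all $\pi$ such that
\[\forall\gamma\in\SL\ \big(\pi\cap[\gamma^+,m(\gamma))=\emp\ \to\ \pi\setminus\gamma^+\in U_\gamma\big).\]
\end{enumerate}
\end{lmm}
\begin{proof}
(1). The ordinal $\sup\{\sup E_i\mid i_1\le i<\nu\}$ is a $\nu$-threshold. Given $b$, use the system of those $E_i$ with $\nu\le i<b$, and note that $\sup E_i>b$ when $i\ge b$.

(2). Let $\theta\ge\nu$ be a $\nu$-threshold for $U=\bigcap_{\gamma\in\SL\cap\nu}U_\gamma$. Given $b$, take a $\nu$-system witnessing this, and for each $\gamma\in\SL\cap[\nu,b)$ take a $\gamma$-system witnessing the threshold $m(\gamma)$. Their union is a $\nu$-system. Suppose that $\pi\subset[\theta,b)$ $k$-respects it and misses $[\gamma^+,m(\gamma))$. If $\gamma<\nu$, then $\pi\setminus\gamma^+=\pi\in U\subset U_\gamma$. If $\nu\le\gamma<b$, then $\pi\setminus\gamma^+\subset[m(\gamma),b)$, so it lies in $U_\gamma$. If $\gamma\ge b$, then $\pi\setminus\gamma^+=\emp\in U_\gamma$.
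\end{proof}

We call $O\subset\Gamma$ \emph{$k$-open} if $\{\pi\mid\rho\cup\pi\in O\}\in\cl F_k$ for every $\rho\in O$. The $k$-open sets are closed under unions and under intersections of size ${<}\kappa$. A function on $\Gamma$ is \emph{$k$-continuous} if all its fibres are $k$-open.

\subsection{Small closed sets}

\begin{dfn}
The \emph{$k$-small} sets are the following closed subsets of $\kacs$.
\begin{enumerate}[label=(\arabic*),start=0]
\item The sets $\{x\mid\forall\gamma\in\SL\setminus\beta\ (x\res[\gamma,\gamma^+)\in\phi(\gamma))\}$, where $\beta<\kappa$ and $|\phi(\gamma)|\le\gamma$.
\item The sets $\{x\mid\forall\zeta\in D\ (P(x\res\zeta)=x(\zeta))\}$, where $(P,D)$ is a predictor.
\item The sets $[\phi]_\beta$, where $\phi$ is a slalom on a member of $\IP$.
\item The sets $[\phi]_\beta$, where $\phi$ is a slalom on a member of $\BP$.
\item The closed nowhere dense sets.
\end{enumerate}
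Let $\cl I_k$ be the ${\le}\kappa$-complete ideal they generate. Thus $\cl I_2=\Ek$, $\cl I_3=\BEk$ and $\cl I_4=\Mk$.
\end{dfn}

The cases $k=2,3$ below rest on an observation used throughout \cite{MSRV}: a slalom cannot contain all patterns on a subset of full size of one of its blocks.

\begin{lmm}\label{large}
If $U\in\cl F_k$ and $x\in\kacs$, then $x+U=\{x+\pi\mid\pi\in U\}$ is not contained in a $k$-small set.
\end{lmm}
\begin{proof}
For $k=0$, the set $x+U$ realises every pattern on $[\gamma,\gamma^+)$ for club many $\gamma$. For $k\ge1$, let $\theta$ be an $\aleph_0$-threshold for $U$. If $k=1$ and $\zeta\in D\setminus\theta$, then $\emp,\{\zeta\}\in U$, and $P$ cannot be correct at $\zeta$ for both $x$ and $x+\{\zeta\}$. If $k\in\{2,3\}$, choose $\alpha\ge\beta$ such that $B_\alpha$ is infinite and lies above $\theta$. By Lemma~\ref{full}, $\cl P(A)\subset U$ for some $A\subset B_\alpha$ of size $|B_\alpha|$. Hence $x+U$ has $2^{|B_\alpha|}$ restrictions to $B_\alpha$. If $k=4$, then $x+U$ is dense in the set of extensions of $x\res\theta$.
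\end{proof}

\section{The forcing notions}\label{sec:forcing}

Our forcing notions have a common form: each adds a sequence of moves that eventually obeys all promises from some inner model. Types $0$ and $4$ are versions of the localisation and Hechler forcings of \cite{BBFM}. Type $2$ is a variant of the forcing from \cite[\S\,5.1.2]{MSRV} that adds a slalom on a new partition.

\subsection{Moves and promises}

A \emph{promise} is a pair $f=(u,\langle y_j\mid j<\kappa\rangle)$ with $u\in\kaka$ and $y_j\in\kacs$. We write $f|\gamma=(u\res\gamma,\langle y_j\res\gamma\mid j<\gamma\rangle)$.

\begin{dfn}
Let $i<\kappa$. For each type $k\le4$ we define the \emph{moves at time $i$}, and when they \emph{obey} $f$.
\begin{enumerate}[label=(\arabic*),start=0]
\item A move is a set $z\in[\kappa]^{<i^+}$. It obeys $f$ if $u(i)\in z$.
\item A move is a pair $(\zeta,P)$ with $i\le\zeta<\kappa$ and $P\colon{}^\zeta2\to2$. It obeys $f$ if $P(y_j\res\zeta)=y_j(\zeta)$ for all $j<2^{i^+}$.
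\item A move is a pair $(E,\Phi)$, where $E$ is a ladder of order type $\aleph_{i+1}$ and $\Phi\subset{}^{\sup E}2$ has size at most $\sup E$. It obeys $f$ if $u(\gamma)\le\nx_E(\gamma)$ for all sufficiently large $\gamma\in E$, and $y_j\res\sup E\in\Phi$ for all $j<\sup E$.
\item A move is a pair $(E,\langle B_\gamma\mid\gamma\in E\rangle)$, where $E$ is a ladder of order type $\aleph_{i+1}$ and $B_\gamma\subset[\gamma,\gamma^*)$ has size $\gamma$. It obeys $f$ if, for all sufficiently large $\gamma\in E$, we have $u(\gamma)\le\nx_E(\gamma)$ and each $y_j$ with $j<2^{\gamma^+}$ is constant on $B_\gamma$.
\item A move is an ordinal $z<\kappa$. It obeys $f$ if $u(i)\le z$.
\end{enumerate}
There is also the \emph{Cohen type}, whose moves $0$ and $1$ obey every promise.

A \emph{play} of a given type is a sequence $g$ of length $\kappa$ in which $g(i)$ is a move at time $i$. It obeys $f$ \emph{from $i_0$ on} if $g(i)$ obeys $f$ for all $i\ge i_0$, and \emph{eventually} if this holds for some $i_0$.
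\end{dfn}

Whether a given move obeys $f$ at time $i$ depends only on $f|\gamma$, for some $\gamma$ independent of $f$.

\begin{lmm}\label{common}
Let $F$ be a set of fewer than $\kappa$ promises, and for type $0$ assume $|F|<i^+$. Then some move at time $i$ obeys every member of $F$.
\end{lmm}
\begin{proof}
Types $0$ and $4$ are immediate. For type $1$, choose $\zeta$ so large that any two distinct reals among the fewer than $\kappa$ relevant ones differ below $\zeta$. For types $2$ and $3$, choose a sufficiently fast growing ladder $E$ above $|F|$. In type $2$ there are at most $\sup E$ restrictions to collect in $\Phi$. In type $3$ there are at most $2^{\gamma^+}$ relevant reals at $\gamma\in E$. Their values divide $[\gamma,\gamma^*)$ into fewer than $\gamma^*$ classes, so one class has size at least $\gamma$.
\end{proof}

For the next two lemmas, let $\W$ be an inner model of $\mathsf{ZFC}$ with $V_\kappa\subset\W$.

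\begin{lmm}\label{effect}
Let $g$ be a play of type $k$ that eventually obeys each promise in $\W$. According as $k=0,\dots,4$, the following holds: one $h$-slalom localises all of $\kaka\cap\W$; one predictor predicts all of $\kacs\cap\W$; $\kacs\cap\W\in\Ek$; $\kacs\cap\W\in\BEk$; $\kaka\cap\W$ is bounded.
\end{lmm}
\begin{proof}
For $k=0$ and $k=4$ the play itself is a witness. For $k=1$, write $g(i)=(\zeta_i,P_i)$. Let $D=\{\zeta_i\mid i<\kappa\}$, and at $\zeta\in D$ use $P_i$ for the least $i$ with $\zeta_i=\zeta$.

For $k\in\{2,3\}$, pass to a subsequence of the moves whose ladders have suprema $\chi_\alpha$ with $\sup_{\beta<\alpha}\chi_\beta<\chi_\alpha$. The intervals $I_\alpha=[\sup_{\beta<\alpha}\chi_\beta,\chi_\alpha)$ have size $\chi_\alpha$ and form a member of $\IP$. If $k=2$, restrict the members of the $\alpha$-th set $\Phi$ to $I_\alpha$ to obtain the required slalom.

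If $k=3$ and the $\alpha$-th move is $(E,\langle B_\gamma\mid\gamma\in E\rangle)$, then $A_\alpha=I_\alpha\cap\bigcup_{\gamma\in E}B_\gamma$ has size $\chi_\alpha$. At most $2^{<\chi_\alpha}\cdot2^{\ot(E)}=\chi_\alpha$ functions $A_\alpha\to2$ are constant on $B_\gamma$ for all sufficiently large $\gamma\in E$. Each $y\in\kacs\cap\W$ restricts to such a function for almost all $\alpha$. Distribute the remaining points of $\kappa$ over the sets $A_\alpha$, at most one to each. This yields a partition in $\BP$ and at most doubles the number of patterns.
\end{proof}

\subsection{Obeying a continuous family of promises}

The following lemma links the forcing notions to the filters.

\begin{lmm}\label{absorb}
Let $k<k'\le4$. Let $\langle f^\pi\mid\pi\in\Gamma\rangle\in\W$ be a family of promises such that $\pi\mapsto f^\pi|\gamma$ is $k$-continuous for each $\gamma<\kappa$. Let $g$ be a play of type $k'$ that eventually obeys each promise in $\W$. Then there is $i_1<\kappa$ such that
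\[\{\pi\mid g\text{ obeys }f^\pi\text{ from }i_1\text{ on}\}\in\cl F_k.\]
\end{lmm}
\begin{proof}
Write $f^\pi=(u^\pi,\langle y^\pi_j\rangle)$. In $\W$, choose a promise $f^*=(u^*,\langle y^*_j\rangle)$ such that for all $i<\kappa$ and $\rho\subset i^+$,
\begin{equation}\label{eq:star}
u^\rho(i)\le u^*(i)\quad\text{and}\quad\{y^\rho_j\mid j<2^{i^+}\}\subset\{y^*_j\mid j<2^{i^+}\}.
\end{equation}
For the inclusion, use G\"odel pairing: for each uncountable successor cardinal $\mu<\kappa$, list the reals $y^\rho_j$ with $\rho\subset\mu$ and $j<2^\mu$ at the indices coding $(\mu,\eta)$ for $\eta<2^\mu$. From \eqref{eq:star} we obtain:
\begin{itemize}
\item[$(\dagger)$] If a move of type $2$ or $3$ with ladder $E$ obeys $f^*$, then it obeys $f^\rho$ for every bounded subset $\rho$ of $\sup E$.
\end{itemize}

Suppose first that $k=0$, and let $g$ obey $f^*$ from $i_1$ on. By \eqref{eq:star} and $(\dagger)$, $g(i)$ obeys $f^\rho$ whenever $i\ge i_1$ and $\rho\subset i^+$. In particular it obeys $f^\emp$. By continuity, there is a club $C_i$ such that $g(i)$ obeys $f^\pi$ whenever $\gamma\in C_i$ and $\pi\subset[\gamma,\gamma^+)$. Let $\gamma$ be in the diagonal intersection of these clubs and $\pi\subset[\gamma,\gamma^+)$. Then $g(i)$ obeys $f^\pi$ for all $i\ge i_1$: if $i<\gamma$ because $\gamma\in C_i$, and if $i\ge\gamma$ because $\pi\subset i^+$.

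Now let $k\ge1$. For $\gamma\in\SL$, continuity and completeness show that
\[U_\gamma=\{\pi\mid\forall\rho\subset\gamma^+\ (f^{\rho\cup\pi}|\gamma^*=f^\rho|\gamma^*)\}\in\cl F_k.\]
Let $m(\gamma)$ be its least $\gamma$-threshold. By absoluteness $m\in\W$, so we may assume that $u^*(\gamma)\ge m(\gamma)$. If $k'=4$, we also choose in $\W$ ladders $E_i$ above $i$, of order type $\aleph_{i+1}$, with $\nx_{E_i}(\gamma)\ge m(\gamma)$ for all $\gamma\in E_i$. In that case we increase $u^*$ so that $u^*(i)\ge u^\rho(i)$ for all $\rho\subset\sup E_i$.

Let $g$ obey $f^*$ from $i_1$ on. If $k'\in\{2,3\}$, let $E_i$ be the ladder of $g(i)$. Suppose that $\pi$ lies in both sets of Lemma~\ref{diag}, and let $i\ge i_1$. It suffices to show that $g(i)$ obeys $f^\pi$. If $\gamma\in E_i$ is sufficiently large and $\pi$ misses the gap at $\gamma$, then $\pi\setminus\gamma^+\in U_\gamma$, and hence
\begin{equation}\label{eq:cut}
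f^\pi|\gamma^*=f^{\pi\cap\gamma^+}|\gamma^*.
\end{equation}
Moreover, $\pi$ $(k'-1)$-respects $E_i$.

If $k'=4$, then \eqref{eq:cut} holds for some $\gamma\in E_i$, so $u^\pi(i)=u^{\pi\cap\gamma^+}(i)\le u^*(i)\le g(i)$.

If $k'=3$, then \eqref{eq:cut} holds for all sufficiently large $\gamma\in E_i$. For these $\gamma$, \eqref{eq:star} gives $u^\pi(\gamma)\le u^*(\gamma)$, and each $y_j^\pi$ with $j<2^{\gamma^+}$ agrees below $\gamma^*$ with some $y^*_{j'}$ with $j'<2^{\gamma^+}$. Thus $g(i)$ obeys $f^\pi$.

If $k'=2$, then $\rho=\pi\cap\sup E_i$ is bounded in $\sup E_i$, and \eqref{eq:cut} gives $f^\pi|\sup E_i=f^\rho|\sup E_i$. We conclude by $(\dagger)$.
\end{proof}

\subsection{The iteration}\label{sec:iteration}

In the ground model $\V$, fix an ordinal $\ell$, and give each \emph{coordinate} $\alpha<\ell$ a type and a \emph{memory} $a_\alpha\subset\alpha$. We define a ${<}\kappa$-support iteration $\langle\PP_\alpha,\dot{\mathbb Q}_\alpha\mid\alpha<\ell\rangle$, with limit $\PP_\ell$, that adds a sequence of plays $\bar g=\langle g_\alpha\mid\alpha<\ell\rangle$.

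Put $\W_\alpha=\V[\bar g\res a_\alpha]$. A condition of $\mathbb Q_\alpha$ is a pair $(s,F)$, where the \emph{stem} $s$ is a proper initial segment of a play of the type of $\alpha$, and $F$ is a set of fewer than $\dom(s)^+$ promises from $\W_\alpha$. We let $(s',F')\le(s,F)$ if $s\subset s'$, $F\subset F'$, and the new moves of $s'$ obey all members of $F$. By Lemma~\ref{common}, stems can be extended to any length. Hence the union $g_\alpha$ of the generic stems is a play, and it eventually obeys each promise in $\W_\alpha$.

For $a\subset\ell$ in $\V$, an \emph{$a$-term} is an infinitary propositional formula in $\V$ with atoms ``$g_\beta(i)=z$'' for $\beta\in a$. An \emph{$a$-name} $\dot x\in\V$ assigns an $a$-term to each element of $V_\kappa$. Its value $\dot x[\bar g]$ is the set of elements whose term is true. The subsets of $V_\kappa$ in $\V[\bar g\res a]$ are exactly the values of $a$-names, since this model is the extension by the complete subalgebra generated by the atoms \cite[Chapter~15]{Jech}. We code promises as subsets of $V_\kappa$. When a name for a promise has a value of the wrong form, we read it as a fixed promise from $\V$.

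A condition $p$ is \emph{determined} if, for each $\alpha$ in its support, $p(\alpha)$ is given by a pair $(s,F)\in\V$, where $F$ is a set of fewer than $\dom(s)^+$ many $a_\alpha$-names. We say that $\bar g$ \emph{satisfies} $p$ if, for each such $\alpha$, we have $s\subset g_\alpha$ and $g_\alpha$ obeys $\dot f[\bar g]$ from $\dom(s)$ on for all $\dot f\in F$. A sequence of plays is \emph{generic} if it arises from a $\V$-generic filter.

\begin{lmm}\label{basic}
Let $\alpha\le\ell$, and let $G\subset\PP_\alpha$ be generic with sequence $\bar g$.
\begin{enumerate}
\item $\PP_\alpha$ is strategically ${<}\kappa$-closed and $\kappa^+$-c.c., and its determined conditions are dense.
\item A determined condition lies in $G$ if and only if $\bar g$ satisfies it.
\item Each subset of $V_\kappa$ in $\V[G]$ is the value of an $a$-name with $|a|\le\kappa$. If $|\alpha|\le\lambda=\lambda^\kappa$ in $\V$, with $\lambda$ infinite, then $2^\kappa\le\lambda$ in $\V[G]$.
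\item A sequence of plays in $\V[G]$ that differs from $\bar g$ at fewer than $\kappa$ places $(\beta,i)$ is generic.
\end{enumerate}
\end{lmm}
\begin{proof}
We use induction on $\alpha$.

(1). In an iterand, a descending sequence of length less than $\dom(s)^+$ below $(s,F)$ has its union as a lower bound. So one wins a game of length ${<}\kappa$ by first making the stem long enough. Strategic ${<}\kappa$-closure is preserved by ${<}\kappa$-support iteration \cite[Proposition~A.1.6]{RS} and implies ${<}\kappa$-distributivity.

Given $p_0$, distributivity lets us choose $p_{n+1}\le p_n$ such that, for every $\beta$ in the support of $p_n$, the condition $p_{n+1}\res\beta$ decides the stem of $p_n(\beta)$ and a set of $a_\beta$-names for its promises. The coordinatewise unions form a determined lower bound. Two determined conditions with equal stems on their common support are compatible, so the $\Delta$-system lemma gives the chain condition.

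(2). Members of $G$ are clearly satisfied. For the converse at a successor step, suppose that $s\subset g_\beta$ and $g_\beta$ obeys $F$ from $\dom(s)$ on. For each $(s',F')$ in the generic filter on $\mathbb Q_\beta$, the pair $(s\cup s',F\cup F')$ is a common extension. Hence $(s,F)$ is in that filter. At a limit step, either the support of $p$ is bounded, or $\cf(\alpha)<\kappa$. In the latter case distributivity gives $q\in G$ below cofinally many $p\res\beta$, and then $q\le p$.

(3). Satisfaction of a determined condition is expressed by a term, so by (2) every element of the Boolean completion is given by a term. By the chain condition, each term is equivalent to one with at most $\kappa$ subformulas. There are at most $\lambda^\kappa$ names built from such terms.

(4). At each place of difference, consider the transposition of the two moves. The family $\sigma$ of these transpositions lies in $\V$ and acts on sequences of plays. For an $a$-name $\dot f$, permuting the atoms gives an $a$-name $\sigma\dot f$ with $(\sigma\dot f)[\bar h]=\dot f[\sigma\bar h]$.

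Consider the dense set of determined conditions $p$ whose stems cover all places on which $\sigma$ acts. Let $\sigma p$ result from applying $\sigma$ to the stems and names of $p$. This is an involution, and $\bar h$ satisfies $\sigma p$ if and only if $\sigma\bar h$ satisfies $p$. It also preserves the order. Indeed, let $q\le p$ and $\beta<\alpha$, and let $\bar h$ be $\PP_\beta$-generic and satisfy $(\sigma q)\res\beta$. By induction $\sigma\bar h$ is generic, and it satisfies $q\res\beta$. So $q(\beta)\le p(\beta)$ when evaluated at $\sigma\bar h$. As $\sigma$ acts trivially beyond the stem of $p(\beta)$, we get $(\sigma q)(\beta)\le(\sigma p)(\beta)$ when evaluated at $\bar h$. Thus $\sigma$ is an automorphism of a dense set, and it sends $G$ to a generic filter with sequence $\sigma\bar g$.
\end{proof}

In particular, the iteration preserves cofinalities and does not change $V_\kappa$.

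Let $\cl Q$ be a set of pairs $(\alpha,\dot f)$ in which $\dot f$ is an $a_\alpha$-name. A \emph{$\cl Q$-condition} is a determined condition that uses at each $\alpha$ only names $\dot f$ with $(\alpha,\dot f)\in\cl Q$. We call $\cl Q$ \emph{closed} if, for all $(\alpha,\dot f)\in\cl Q$ and $\gamma<\kappa$, some maximal antichain of $\PP_\alpha$ consists of $\cl Q$-conditions deciding $\dot f|\gamma$. By the chain condition and a closure in $\omega$ steps, every determined condition is a $\cl Q$-condition for some closed $\cl Q\in\V$ of size $\kappa$.

\section{Consistency}\label{sec:consistency}

We now prove the preservation theorem, and then choose the memories so that it applies to all five ideals. Fix a $\PP_\ell$-generic sequence $\bar g$ and work in $\V[\bar g]$.

\subsection{A preservation theorem}

Call $a\subset\ell$ \emph{$k$-transitive} if $a_\beta\subset a$ for every $\beta\in a$ whose type is one of $0,\dots,k$.

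\begin{thm}\label{preserve}
Let $k\le4$ and let $R\subset\ell$ be in $\V$. Suppose that $R$ and the memories of all coordinates of type greater than $k$ are $k$-transitive. If $\xi\notin R$ is a Cohen coordinate, then $g_\xi$ belongs to no $k$-small set whose tree lies in $\V[\bar g\res R]$.
\end{thm}
\begin{proof}
Suppose that $g_\xi\in K$, where $K$ is $k$-small and its tree is the value of an $R$-name $\dot S$. Take a determined $p$, satisfied by $\bar g$, that forces $\dot g_\xi$ to be a branch of $\dot S$. Let $\cl Q=\{(\alpha_j,\dot f_j)\mid j<\kappa\}$ be a closed set, enumerated in $\V$, such that $p$ is a $\cl Q$-condition. Let $T$ be the set of coordinates outside $R$ whose type is one of $0,\dots,k$. Fix in $\V$ a well-order of $V_\kappa$ of type $\kappa$.

\smallskip\noindent\emph{Step 1: modifying the generic sequence.}
We change $g_\xi$ by $\pi$ and then repair the coordinates in $T$. Formally, we define plays $g^\pi_\alpha$ by recursion on $\alpha$, simultaneously for all $\pi\in\Gamma$. We maintain that $\bar g^\pi\res\alpha$ differs from $\bar g\res\alpha$ at fewer than $\kappa$ places. For $\alpha_j=\alpha$, the promise $f_j^\pi=\dot f_j[\bar g^\pi\res\alpha]$ then lies in $\W_\alpha$, so $g_\alpha$ eventually obeys it.

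Put $g^\pi_\xi=g_\xi+\pi$, and $g^\pi_\alpha=g_\alpha$ for $\alpha\notin T\cup\{\xi\}$. Now let $\alpha\in T$. For each $j$ with $\alpha_j=\alpha$, let $i_j\ge j$ be least such that $g_\alpha$ obeys $f_j^\rho$ from $i_j$ on for all $\rho\subset j$. This exists because $2^{|j|}<\kappa$. Call $j$ \emph{active} at $(\alpha,i)$ if $\alpha_j=\alpha$ and $i_j\le i$. If $g_\alpha(i)$ obeys $f^\pi_j$ for all active $j$, put $g_\alpha^\pi(i)=g_\alpha(i)$. Otherwise let $g_\alpha^\pi(i)$ be the least move that does so. There is such a move by Lemma~\ref{common}, as fewer than $i^+$ indices are active.

Suppose that $\pi\subset b<\kappa$. By the choice of $i_j$, a change at $(\alpha,i)$ with $\alpha\in T$ requires some $j<b$ with $\alpha_j=\alpha$ for which $g_\alpha(i)$ disobeys $f_j^\pi$. Each $j$ accounts for boundedly many $i$. So there are fewer than $\kappa$ changes in total, and the recursion continues. By Lemma~\ref{basic}, every $\bar g^\pi$ is generic. Also $\bar g^\emp=\bar g$ and $\bar g^\pi\res R=\bar g\res R$.

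If $a\in\V$ is $k$-transitive, then the recursion on the coordinates in $a$ refers only to $\bar g\res a$ and to parameters from $\V$. Therefore
\begin{equation}\label{eq:local}
\langle\bar g^\pi\res a\mid\pi\in\Gamma\rangle\in\V[\bar g\res a].
\end{equation}

\smallskip\noindent\emph{Step 2: continuity.}
We prove the following by induction on $\alpha$.
\begin{enumerate}[label=(\roman*)]
\item For each $i$, the function $\pi\mapsto g^\pi_\alpha(i)$ is $k$-continuous.
\item If $\alpha_j=\alpha$ and $i_0<\kappa$, then $\{\pi\mid g_\alpha^\pi\text{ obeys }f_j^\pi\text{ from }i_0\text{ on}\}$ is $k$-open.
\end{enumerate}
Assume both below $\alpha$. For a $\cl Q$-condition $q\in\PP_\alpha$, the set $O_q=\{\pi\mid\bar g^\pi\text{ satisfies }q\}$ is an intersection of fewer than $\kappa$ many $k$-open sets, so it is $k$-open. Since $\cl Q$ is closed and each $\bar g^\pi$ is generic, the function $\pi\mapsto f_j^\pi|\gamma$ is $k$-continuous whenever $\alpha_j=\alpha$ and $\gamma<\kappa$. Consequently, for a fixed move $z$ at time $i$, the truth value of ``$z$ obeys $f_j^\pi$'' is $k$-continuous.

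Statement (i) is clear for $\alpha\notin T$. For $\alpha\in T$, whether $g_\alpha^\pi(i)=z$ is decided by fewer than $\kappa$ of these truth values: those for active $j$ and for the moves $g_\alpha(i)$, $z$ and the predecessors of $z$. So (i) holds.

By (i), the set $\{\pi\mid g^\pi_\alpha(i)\text{ obeys }f^\pi_j\}$ is $k$-open for each single $i$. To prove (ii), it therefore suffices to find for every $\rho\in\Gamma$ some $i_1<\kappa$ with
\[\{\pi\mid g_\alpha^{\rho\cup\pi}\text{ obeys }f_j^{\rho\cup\pi}\text{ from }i_1\text{ on}\}\in\cl F_k.\]
This is trivial if $\alpha$ is a Cohen coordinate. There are three other cases.
\begin{itemize}
\item If $\alpha\in T$, then $i_1=i_j$ works by construction.
\item If $\alpha\in R$ has type at most $k$, then $a_\alpha\subset R$. So neither the play nor the promise depends on the modification, and $g_\alpha$ eventually obeys this promise.
\item If $\alpha$ has type greater than $k$, then the play is always $g_\alpha$. By \eqref{eq:local}, the family $\langle f_j^{\rho\cup\pi}\mid\pi\in\Gamma\rangle$ lies in $\W_\alpha$. Its restrictions to each $\gamma$ are $k$-continuous, so Lemma~\ref{absorb} applies.
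\end{itemize}

\smallskip\noindent\emph{Step 3: conclusion.}
By Step 2, $O_p$ is $k$-open. Since $\emp\in O_p$, we have $O_p\in\cl F_k$. For $\pi\in O_p$, the generic sequence $\bar g^\pi$ satisfies $p$, so $g_\xi+\pi$ is a branch of $\dot S[\bar g^\pi]=\dot S[\bar g]$. Thus $g_\xi+O_p\subset K$, contradicting Lemma~\ref{large}.
\end{proof}

\subsection{Twelve distinct cardinals}

\begin{proof}[Proof of \autoref{main}]
Let $\Lambda=\lambda_0\times\dots\times\lambda_9$. For each $t\in\Lambda$ and each of the six types, take $\lambda$ many coordinates $\alpha$ of that type with \emph{label} $t_\alpha=t$. Well-order the coordinates so that $t_\alpha(4)$ is nondecreasing, and identify them with an ordinal $\ell$ of cardinality $\lambda$. For $k\le4$ and $t\in\Lambda$, let
\[R_k(t)=\{\beta<\ell\mid t_\beta(n)<t(n)\text{ whenever }k\le n\le9-k\}.\]
A coordinate $\alpha$ of type $k$ gets the memory $R_k(t_\alpha)$, and Cohen coordinates get the empty memory. The requirement for $n=4$ ensures that $a_\alpha\subset\alpha$. If $k\le k'$ and $\beta\in R_{k'}(t)$, then $R_k(t_\beta)\subset R_{k'}(t)$. Hence $R_{k'}(t)$ is $k$-transitive for all $k\le k'$, and \autoref{preserve} applies to $k$ and $R=R_k(t)$.

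By Lemma~\ref{basic} and the number of Cohen coordinates, $2^\kappa=\lambda$ in $\V[\bar g]$. For $k=0,\dots,4$, let $(\fr x_k,\fr y_k)$ be, respectively,
\[(\bh,\dhh),\quad(\ev,\pv),\quad(\non(\Ek),\cov(\Ek)),\quad(\non(\BEk),\cov(\BEk)),\quad(\fr b_\kappa,\fr d_\kappa).\]
Then $\fr x_k\le\non(\cl I_k)$ and $\cov(\cl I_k)\le\fr y_k$. For $k=0$, this follows by coding $x\res[\gamma,\gamma^+)$ as the value at $\gamma$ of a function in $\kaka$. For $k=1$, the reals predicted by one predictor form a member of $\cl I_1$. For $k=4$, it is Fact~\ref{cichon}.

The cardinals $\lambda_n$ with $k\le n\le9-k$ are regular and at least $\lambda_k>\kappa$. So by Lemma~\ref{basic}(3), any family of fewer than $\lambda_k$ subsets of $V_\kappa$ is contained in one model $\V[\bar g\res R_k(t)]$. There are at most $\lambda_{9-k}$ such models, and each equals $\W_\alpha$ for a coordinate $\alpha$ of type $k$. Lemma~\ref{effect} gives $\lambda_k\le\fr x_k$ and $\fr y_k\le\lambda_{9-k}$.

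Each $X\in\cl I_k$ is covered by $\kappa$ many $k$-small sets, whose trees lie in a common model $\V[\bar g\res R_k(t_X)]$. By \autoref{preserve}, $g_\xi\notin X$ for every Cohen coordinate $\xi\notin R_k(t_X)$. Choose for each $\eta<\lambda_k$ a Cohen coordinate $\xi$ with $t_\xi(k)=\eta$. The corresponding reals form a set outside $\cl I_k$, so $\non(\cl I_k)\le\lambda_k$. Given fewer than $\lambda_{9-k}$ sets $X\in\cl I_k$, choose a Cohen coordinate $\xi$ with $t_\xi(9-k)$ above every $t_X(9-k)$. Then $g_\xi$ lies in none of them, so $\cov(\cl I_k)\ge\lambda_{9-k}$.

We conclude that $\fr x_k=\non(\cl I_k)=\lambda_k$ and $\cov(\cl I_k)=\fr y_k=\lambda_{9-k}$. The values of $\add(\Mk)$ and $\cof(\Mk)$ follow from Fact~\ref{cichon}.
\end{proof}

Every set of size less than $\add(\Mk)$ is $\Mk$-additive. Hence, if $\lambda_3<\lambda_4$, the model contains an $\Mk$-additive set outside $\BEk$. So the higher analogue of Zindulka's theorem \cite{Z}, that the meagre-additive and $\cl E$-additive sets coincide, can fail at an inaccessible cardinal. Its failure at successor cardinals was noted in \cite[\S\,3.3]{MSRV}.

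\section{The evasion number}\label{sec:evasion}

To make $\ev$ larger than $\non(\Ek)$ we use a different predictor forcing. The admissible modifications will no longer come from a filter fixed in advance, but will be constructed along the iteration.

\subsection{Pair forcing}

For a cardinal $\theta<\kappa$, call $P\subset[\kappa]^2$ \emph{$\theta$-thick} if $[X]^2\cap P\ne\emp$ for every $X\in[\kappa]^\theta$. Call $P$ \emph{thick} if this holds for some $\theta<\kappa$. For infinite $\theta$, an intersection of at most $\theta$ many $\theta$-thick sets is $(2^\theta)^+$-thick, by the Erd\H os--Rado theorem $(2^\theta)^+\to(\theta^+)^2_\theta$.

We add a \emph{pair type} to the framework of Section~\ref{sec:iteration}. Its moves are the elements of $[\kappa]^2$. A promise $f$ of this type assigns to each sequence $s$ of fewer than $\kappa$ moves a cardinal $\theta_s<\kappa$ and a $\theta_s$-thick set $P_s$. A play $g$ obeys $f$ at time $i$ if $g(i)\in P_{g\res i}$. We let $f|\gamma$ record $\theta_s$ and $P_s\cap[\gamma]^2$ for $s\in V_\gamma$.

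In this section every coordinate is either a Cohen coordinate or a pair coordinate with full memory $a_\alpha=\alpha$. Lemma~\ref{basic} and the existence of closed sets $\cl Q$ hold with the same proofs, where we use Lemma~\ref{basic}(4) only for changes at Cohen coordinates.

For $x\in\kacs$ and $\gamma<\kappa$, the pairs above $\gamma$ on which $x$ is constant form a thick set. So a generic play of the pair type has a subsequence of $\kappa$ disjoint pairs, and each $x\in\kacs\cap\W_\alpha$ is constant on almost all of them. Guessing at the larger element of each pair the value at the smaller one, we obtain a predictor for all of $\kacs\cap\W_\alpha$.

\subsection{Rich sets of modifications}

A \emph{test} of \emph{level} $\chi$, where $\chi<\kappa$ is an infinite cardinal, is a set $\Phi\subset\cl P(\chi)$ with $|\Phi|<2^\chi$. A set $\pi$ \emph{passes} it if $\pi\cap\chi\notin\Phi$. For $\nu<\delta\le\kappa$, a set $S\subset\Gamma$ is \emph{$(\nu,\delta)$-large} if any at most $\nu$ tests with levels in $(\nu,\delta]$ are passed by a single member of $S$. We write $S[\rho,\nu]=\{\pi\in S\mid\pi\cap\nu=\rho\}$.

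\begin{dfn}
Let $\emp\in\Omega\subset\Gamma$ and let $C\subset\SL$ be club. The pair $(\Omega,C)$ is \emph{rich} if, for all $\pi\in\Omega$ and $\nu\in C$, we have $\pi\cap\nu\in\Omega$ and $\Omega[\pi\cap\nu,\nu]$ is $(\nu,\kappa)$-large.

A set $\sigma\in\Omega\cap\cl P(\delta)$ \emph{decides} a function $d$ on $\Omega$ \emph{at $\delta$} if $d$ is constant on $\Omega[\sigma,\delta]$. The function $d$ is \emph{locally constant} if every $\sigma\in\Omega$ decides it at some $\delta<\kappa$.
\end{dfn}

For the next two lemmas, fix a rich pair $(\Omega,C)$ and $\nu\in C$.

\begin{lmm}\label{reflect}
Let $d$ be locally constant and let $S\subset\Omega[\rho,\nu]$ be $(\nu,\kappa)$-large. There is a club in which every $\delta$ with $\cf(\delta)>\nu$ has the following property. The set of all $\sigma\in\Omega[\rho,\nu]\cap\cl P(\delta)$ that decide $d$ at $\delta$, with a value in $d[S]$, is $(\nu,\delta)$-large.
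\end{lmm}
\begin{proof}
For each family $\cl T$ of at most $\nu$ tests with levels above $\nu$, choose $\pi_{\cl T}\in S$ passing them. Choose $\gamma_{\cl T}\in C$, above $\nu$ and these levels, at which $\pi_{\cl T}$ decides $d$. By inaccessibility, club many $\delta\in C$ satisfy $\gamma_{\cl T}<\delta$ whenever the levels of $\cl T$ are bounded below $\delta$.

Let such a $\delta$ have cofinality greater than $\nu$, and take at most $\nu$ tests with levels in $(\nu,\delta]$. Let $\cl T$ consist of those with level below $\delta$. By richness, some $\pi\in\Omega[\pi_{\cl T},\gamma_{\cl T}]$ passes the tests of level $\delta$. Then $\sigma=\pi\cap\delta$ is as required.
\end{proof}

\begin{lmm}\label{step}
For $\pi\in\Omega$ let $P^\pi$ be $\theta^\pi$-thick. Suppose that $\theta^\pi$, and the truth value of ``$z\in P^\pi$'' for each $z$, are locally constant functions of $\pi$. Then there is a thick set $P^*$ with the following property. For each $z\in P^*$ there is $\delta\in C$ above $\nu$, of uncountable cofinality, such that the set
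\[Y=\{\sigma\in\Omega\cap\cl P(\delta)\mid\forall\pi\in\Omega[\sigma,\delta]\ (z\in P^\pi)\}\]
contains every $\rho\in\Omega\cap\cl P(\nu)$, and $Y[\rho,\nu]$ is $(\nu,\delta)$-large for every such $\rho$.
\end{lmm}
\begin{proof}
Take $\delta'\in C$ as in Lemma~\ref{reflect} for the function $\theta^\pi$, simultaneously for all $S=\Omega[\rho,\nu]$ with $\rho\in\Omega\cap\cl P(\nu)$. Let $\nu'\in C$ exceed $\delta'$ and all values of $\theta^\pi$ decided at $\delta'$. Let $H$ be the set of $\sigma\in\Omega\cap\cl P(\nu')$ such that $\theta^\pi\le\nu'$ on $\Omega[\sigma,\nu']$. Each $H[\rho,\nu]$ is $(\nu,\nu')$-large: pass the tests up to $\delta'$ by the choice of $\delta'$, and the remaining ones by richness.

For $\sigma\in H$, let $S_{\sigma,z}=\{\pi\in\Omega[\sigma,\nu']\mid z\in P^\pi\}$, and let $P_\sigma$ be the set of $z$ for which $S_{\sigma,z}$ is $(\nu',\kappa)$-large. If $|X|=\nu'$, then the sets $S_{\sigma,z}$ with $z\in[X]^2$ cover $\Omega[\sigma,\nu']$. One of them is $(\nu',\kappa)$-large, since otherwise the union of the $\nu'$ witnessing families of tests would contradict richness. Thus $P_\sigma$ is thick, and so is
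\[P^*=\bigcap_{\sigma\in H}P_\sigma\ \cap\bigcap_{\rho\in\Omega\cap\cl P(\nu)}P^\rho.\]
Given $z\in P^*$, apply Lemma~\ref{reflect} at $\nu'$ to the truth value of ``$z\in P^\pi$'' and all sets $S_{\sigma,z}$ with $\sigma\in H$. Choose a common $\delta\in C$, so large that each $\rho\in\Omega\cap\cl P(\nu)$ decides this truth value at $\delta$. Then each such $\rho$ is in $Y$, and $Y[\sigma,\nu']$ is $(\nu',\delta)$-large for all $\sigma\in H$. Together with the largeness of $H[\rho,\nu]$, this proves the lemma.
\end{proof}

\subsection{The second model}

\begin{prp}\label{preserve2}
Let $K\subset\kacs$ be closed, with tree in $\V[\bar g\res R]$, where $R\in\V$. Suppose that $K$ has fewer than $2^\chi$ restrictions to $\chi$ for cofinally many cardinals $\chi<\kappa$. Then $g_\xi\notin K$ for every Cohen coordinate $\xi\notin R$.
\end{prp}
\begin{proof}
Suppose otherwise, and choose $p$ and $\cl Q$ as in the proof of \autoref{preserve}. Promises at Cohen coordinates have no effect, so let $\langle(\alpha_j,\dot f_j)\mid j<\kappa\rangle\in\V$ list only the members of $\cl Q$ at pair coordinates. This time $\bar g^\pi$ results from $\bar g$ by replacing $g_\xi$ with $g_\xi+\pi$, without any repair. It is generic. Put $f_j^\pi=\dot f_j[\bar g^\pi]$.

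\smallskip\noindent\emph{The recursion.}
At each \emph{stage} $\alpha\in\{\alpha_j\mid j<\kappa\}$, in increasing order, we will define $i_\alpha<\kappa$ and pairwise disjoint intervals $J=[\nu_J,\delta_J)$, one for each time $i\ge i_\alpha$. We call them \emph{windows}. Each comes with a set $Y_J\subset\cl P(\delta_J)$. For $\alpha\le\ell$, let
\[\Omega_\alpha=\{\pi\in\Gamma\mid\pi\cap J=\emp\text{ or }\pi\cap\delta_J\in Y_J,\text{ for every window }J\text{ of stage}<\alpha\}.\]
The window $J$ of stage $\alpha$ and time $i$ will satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item The points $\nu_J,\delta_J\in\SL$ lie in no window of an earlier stage, and $\cf(\nu_J)=\omega<\cf(\delta_J)$. Also $\nu_J$ exceeds both $i$ and $\min\{j\mid\alpha_j=\alpha\}$.
\item $Y_J\subset\Omega_\alpha$, and $Y_J[\rho,\nu_J]$ is $(\nu_J,\delta_J)$-large for each $\rho\in\Omega_\alpha\cap\cl P(\nu_J)$.
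\item If $\pi\in\Omega_{\alpha+1}$, $\alpha_j=\alpha$ and $j\le i$, then $g_\alpha$ obeys $f_j^\pi$ at time $i$.
\end{enumerate}
All choices are made by least names in a fixed well-order from $\V$, so that the construction below $\alpha$ belongs to $\V[\bar g\res\alpha]$. Suppose that it has been carried out below $\alpha\le\ell$.

\smallskip\noindent\emph{Claim 1.} For each $\cl Q$-condition $q\in\PP_\alpha$, the truth value of ``$\bar g^\pi$ satisfies $q$'' is locally constant on $\Omega_\alpha$. So is $f_j^\pi|\gamma$, whenever $\alpha_j=\alpha$ and $\gamma<\kappa$.

By (c), only boundedly many times need to be checked for each promise in $q$. The truth value therefore depends on a bounded part of $\pi$ and on fewer than $\kappa$ functions $f_j^\pi|\gamma$ with $\alpha_j<\alpha$. These are locally constant by induction. The second assertion follows because $\cl Q$ is closed.

\smallskip\noindent\emph{Claim 2.} There is a club $C_\alpha\in\V[\bar g\res\alpha]$, disjoint from all windows of stage below $\alpha$, such that $(\Omega_\alpha,C_\alpha)$ is rich.

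Here we consider only windows of stage below $\alpha$. Let $C_\alpha$ consist of the points of $\SL$ closed under the partial map sending $(j,i)$ to the right endpoint of the window of stage $\alpha_j$ and time $i$. By (a), it misses every window. Thus $\Omega_\alpha$ is closed under truncation at points of $C_\alpha$.

By (a), if two distinct windows meet, then the one of later stage contains the other and has a strictly smaller left endpoint. Hence every window lies in a maximal one, and the maximal windows are pairwise disjoint. Call an ordinal \emph{free} if it lies in no window. If $J$ is maximal, then all of $[\delta_J,\delta_J^+)$ is free. Indeed, a window meeting this interval has its left endpoint in $\SL$, and different from $\delta_J$ by cofinality. It would therefore meet $J$ and extend beyond it.

Let $\nu\in C_\alpha$ and $\rho\in\Omega_\alpha\cap\cl P(\nu)$, and take at most $\nu$ tests with levels above $\nu$. Assign a test to the maximal window $J$ if its level lies in $(\nu_J,\delta_J]$. If a test $\Phi$ of level $\chi$ is unassigned, then either a final segment of $\chi$ is free, or $\chi$ is a limit of right endpoints of maximal windows. In both cases $[\nu,\chi)$ has $\chi$ free points. By Fact~\ref{refine}, choose for the unassigned tests pairwise disjoint sets $A_\Phi\subset[\nu,\chi)$ of $\chi$ free points. Choose $\pi_\Phi\subset A_\Phi$ that is not of the form $\sigma\cap A_\Phi$ with $\sigma\in\Phi$.

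We build $\pi$ from left to right. Below $\nu$ it equals $\rho$, and on the free points from $\nu$ on it equals $\bigcup_\Phi\pi_\Phi$. It is empty on those maximal windows above $\nu$ to which no test is assigned. Suppose that we reach a maximal window $J$, of stage $\beta$, with assigned tests. Inductively $\pi\cap\nu_J\in\Omega_\alpha\subset\Omega_\beta$. As $\nu<\nu_J$, (b) lets us continue so that $\pi\cap\delta_J\in Y_J$ and the assigned tests are passed. The other windows inside $J$ have stage below $\beta$, so their requirements hold because $Y_J\subset\Omega_\beta$. The resulting $\pi$ is bounded, lies in $\Omega_\alpha[\rho,\nu]$, and passes all tests. This proves Claim 2.

\smallskip\noindent\emph{Stage $\alpha$.}
Work in $\W_\alpha=\V[\bar g\res\alpha]$. For a stem $s$ and $\pi\in\Omega_\alpha$, let $P_s^\pi$ be the intersection of the thick sets assigned to $s$ by the promises $f_j^\pi$ with $\alpha_j=\alpha$ and $j\le\dom(s)$. By Claim 1 and the Erd\H os--Rado bound, this family meets the assumptions of Lemma~\ref{step}.

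By recursion on the length of $s$, choose $\nu_s\in C_\alpha$ of cofinality $\omega$ above $\dom(s)$, above $\min\{j\mid\alpha_j=\alpha\}$, and above all $\delta_t$ defined for $t\subset s$. Lemma~\ref{step} at $\nu_s$ gives a thick set $P_s^*$ and, for each $z\in P_s^*$, an ordinal $\delta_{s^\frown z}$ and a set $Y_{s^\frown z}$. The sets $P^*_s$ form a promise in $\W_\alpha$, which $g_\alpha$ obeys from some $i_\alpha$ on. For $i\ge i_\alpha$, put
\[J=[\nu_{g_\alpha\res i},\ \delta_{g_\alpha\res(i+1)}),\qquad Y_J=Y_{g_\alpha\res(i+1)}.\]
Then (a) and (b) hold. If $\pi\in\Omega_{\alpha+1}$, then $\pi\cap\delta_J\in Y_J$. This is true also when $\pi\cap J=\emp$, since $Y_J$ contains $\Omega_\alpha\cap\cl P(\nu_J)$. Hence $g_\alpha(i)\in P^\pi_{g_\alpha\res i}$, which is (c).

\smallskip\noindent\emph{Conclusion.}
By Claim 1 there is $\nu\in C_\ell$ such that $\bar g^\pi$ satisfies $p$, and hence $g_\xi+\pi\in K$, for all $\pi\in\Omega_\ell[\emp,\nu]$. Choose a cardinal $\chi>\nu$ such that $K$ has fewer than $2^\chi$ restrictions to $\chi$. The sets $\sigma\subset\chi$ for which $(g_\xi+\sigma)\res\chi$ is one of these restrictions form a test. No member of $\Omega_\ell[\emp,\nu]$ passes it, contradicting Claim 2.
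\end{proof}

\begin{proof}[Proof of \autoref{second}]
Use $\lambda$ Cohen coordinates followed by $\mu$ pair coordinates. Then $2^\kappa=\lambda$. Any family of fewer than $\mu$ reals is contained in $\W_\alpha$ for some pair coordinate $\alpha$, so $\pv\le\mu\le\ev$.

Let $e(\zeta)$ be the last exponent in the Cantor normal form of $\zeta$, with $e(0)=0$. An interval $I$ of uncountable size $\chi$ contains $\min I+\omega^\eta$ for every $\eta<\chi$. So $(x\circ e)\res I$ determines $x\res\chi$. Hence, for every slalom $\phi$ on a member of $\IP$, the closed set $\{x\mid x\circ e\in[\phi]_\beta\}$ has fewer than $2^\chi$ restrictions to $\chi$ for cofinally many $\chi$. By Proposition~\ref{preserve2} and Lemma~\ref{basic}(3), each member of $\Ek$ contains $g_\xi\circ e$ for at most $\kappa$ of the $\lambda$ Cohen coordinates $\xi$. Therefore $\non(\Ek)=\kappa^+$ and $\cov(\Ek)=\lambda$.
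\end{proof}

The last step uses intervals in an essential way. We do not know whether $\non(\BEk)<\ev$ is consistent.

\section{Cardinals that are not strongly inaccessible}\label{sec:accessible}

Finally, let $\kappa=\kappa^{<\kappa}$ be uncountable and not strongly inaccessible. Fix an infinite $\mu<\kappa$ with $2^\mu=\kappa$. If $\kappa$ is a successor, we take $\mu$ to be its predecessor.

\begin{proof}[Proof of \autoref{third}]
Let $J$ be a partition of $\kappa$ into consecutive bounded intervals of size at least $\mu$. Enumerate each ${}^{J_\alpha}2$ in order type $\kappa$, and for $u\in\kaka$ let $\psi^J_u(\alpha)$ consist of the first $u(\alpha)$ elements. Say that $J$ is \emph{finer} than $I\in\IP$ if almost every $J_\alpha$ meets at most two intervals of $I$. The values of a slalom $\phi$ on $I$ have size less than $\kappa$. So if $J$ is finer than $I$, then $[\phi]_*\subset[\psi_u^J]_*$ for some $u$, and hence for every $\le^*$-larger function.

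For $v\in\kaka$, define $J^v\in\IP$ by letting the interval that starts at $\zeta$ have order type
\[\sup\big(\{\mu\}\cup\{\nu\le\zeta\mid\nu\text{ is a cardinal and }v(\nu)\le\zeta\}\big).\]
For $I\in\IP$, choose $v_I\in\kaka$ such that all intervals of $I$ meeting $[v_I(\nu),\kappa)$ have size at least $|\nu|$. Suppose that $v_I\le^*v$. Then for almost all $\alpha$, the intervals of $I$ that meet $J^v_\alpha$ have size at least the cardinal $\ot(J_\alpha^v)$. None of them can be a bounded subset of $J_\alpha^v$, so $J^v$ is finer than $I$.

Given fewer than $\fr b_\kappa$ generators $[\phi]_*$ of $\Ek$, we can thus choose first one $v$ and then one $u$ such that $[\psi_u^{J^v}]_*$ contains them all. As $\fr b_\kappa>\kappa$, this shows $\fr b_\kappa\le\add(\Ek)$. Since $u$ and $v$ can be taken from a fixed dominating family, it also shows $\cof(\Ek)\le\fr d_\kappa$.

The partition $J$ into intervals of order type $\mu$ is finer than every $I\in\IP$. Let $x_u\res J_\alpha$ be the element of ${}^{J_\alpha}2$ with index $u(\alpha)$. Then $\{u\mid x_u\in X\}$ is bounded for each $X\in\Ek$. Consequently $\non(\Ek)\le\fr b_\kappa$ and $\fr d_\kappa\le\cov(\Ek)$, which completes the computation for $\Ek$.

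Now let $\kappa=\mu^+$. Since $\Ek\subset\BEk$, it suffices to find reals $x'_u$ such that $\{u\mid x'_u\in[\phi]_*\}$ is bounded for each slalom $\phi$ on each $B\in\BP$. List as $\langle(A^\eta,\Phi^\eta)\mid\eta<\kappa\rangle$ all pairs with $A\in[\kappa]^\mu$ and $\Phi\in[{}^A2]^{\le\mu}$. Given $u$, partition $\kappa$ into consecutive intervals $[j_\alpha,j_{\alpha+1})$ with $j_{\alpha+1}>\sup u[j_\alpha]$. By Fact~\ref{refine}, there is $x'_u$ such that $x'_u\res A^\eta\notin\Phi^\eta$ whenever $\eta<j_{\alpha+1}$ and $A^\eta\subset[j_\alpha,j_{\alpha+1})$.

Given $B$ and $\phi$, choose an increasing $w\in\kaka$ as follows. For each $\zeta$ there should be $\beta\ge\zeta$ and $\eta<w(\zeta)$ with $(B_\beta,\phi(\beta))=(A^\eta,\Phi^\eta)$ and $B_\beta\subset[\zeta,w(\zeta))$. If $x'_u\in[\phi]_*$, then $j_{\alpha+1}<w(j_\alpha)$ for almost all $\alpha$. For almost all $\zeta$, with $\zeta\in[j_\alpha,j_{\alpha+1})$, we get $u(\zeta)<j_{\alpha+2}<w(w(\zeta))$. Thus $w\circ w$ is the required bound.
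\end{proof}

For $\kappa$ that is weakly but not strongly inaccessible, we obtain only $\fr b_\kappa\le\non(\BEk)$ and $\cov(\BEk)\le\fr d_\kappa$. We do not know whether equality must hold.

\end{document}
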